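\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Optimal Countermeasures against Private Payoff Manipulation\\ in Extensive-form Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A leader who commits on the basis of the follower's reported payoffs can be driven down to her maximin value by a false report. We determine how much she can protect by fixing in advance her reaction to each report, when the follower may have any payoff function and may report any other.

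For every perfect-information game tree, we characterize all the utility guarantees available to a leader who knows nothing about the follower. One family of policies, random ultimatums, achieves all of them. This gives a formula for the minimax regret of every tree, and efficient algorithms. For arbitrary extensive-form games, we find the exact worst case in terms of one parameter, the width $w$ of the game; the worst-case regret is $e^{-1/w}$. If the leader has a prior, then on trees and on bimatrix games her optimal utility can be approximated within a factor $w$, and is NP-hard to approximate within $w^{1-\epsilon}$. We also answer an open question on efficient learning against unknown opponents.
\end{abstract}

\section{Introduction}

In a Stackelberg game, a leader commits to a strategy and a follower best-responds. Her optimal commitment, which defines the strong Stackelberg equilibrium (SSE), depends on his payoffs. When she has to learn them from him, he can act as if they were different. \citet{birmpas2021} showed that in a bimatrix game he can thereby induce any strategy profile that leaves the leader her maximin value. \citet{chen2022} characterized the inducible outcomes on game trees and showed how to find the best one in polynomial time. The follower can even learn to manipulate without knowing the leader's payoffs \citep{chen2023}.

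These results describe the attack. Both \citet{birmpas2021} and \citet{chen2022} end by asking for the defense. The natural instrument is a \emph{policy} \citep{gan2019a}: the leader announces how she will react to each report. Existing results optimize policies against a finite list of possible followers. The attacks above use arbitrary payoff functions, and a leader who needs to learn may have no such list.

Consider the opening example of \citet{chen2022}. The follower goes left or right. The leader then chooses between two leaves, worth $8$ and $4$ to her on the left, and $2$ and $1$ on the right. A follower from whom she would earn $8$ under truthful reporting can manipulate her down to $2$. Suppose that she instead answers a follower who insists on going right as follows. She draws one of the two right-hand leaves and a threshold $t\in[5.46,8]$. He then chooses between that leaf and any lottery over leaves worth at least $t$ to her. With the right distribution, she loses at most about $3.91$ against \emph{every} follower, compared with a leader who knows his payoffs. Our results show that no policy does better, and that a policy of this form is optimal on every tree.

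We measure the leader against the utility $V$ that she could obtain by a policy if she knew the follower's payoffs. This is at least her SSE value. Her payoffs are scaled to $[0,1]$. We have four results.

\begin{enumerate}
\item For every game tree, we characterize the functions $g$ such that some policy earns at least $g(V)$ against every follower. Random ultimatums achieve all of them (Theorem~\ref{thm:main}).

\item We give a formula for the minimax regret of every game tree (Theorem~\ref{thm:regret}), and algorithms for an optimal policy and for its regret (Theorem~\ref{thm:alg}).

\item We solve the worst case over all extensive-form games, with chance and imperfect information. A function $g$ with $g(0)=0$ can be guaranteed in all games of width $w\ge2$ if and only if $\int dg(t)/t\le 1/w$ (Theorem~\ref{thm:width}). So the worst-case regret is $e^{-1/w}$, and the best ratio for values in $[1/H,1]$ is $w(1+\ln H)$. The same answers hold with the SSE value in place of $V$.

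\item If the leader has a prior, her optimal utility on trees and on bimatrix games can be approximated within a factor $w$, and is NP-hard to approximate within $w^{1-\epsilon}$ (Theorems~\ref{thm:lp} and~\ref{thm:hard}). She cannot reach the optimum by leaving the computation to the follower either (Theorem~\ref{thm:run}). This answers a question of \citet{acs2025}.
\end{enumerate}

\subsection*{Technique Overview}

First, we replace a policy by its \emph{menu}, the set of distributions over leaves that the follower can obtain by some report. With unrestricted reports, the possible menus turn out to be the convex sets that are approachable in the sense of \citet{blackwell1956}. On a tree, this condition can be checked separately for each pure strategy of the follower.

Second, we use the fact that a pure strategy of the follower and a pure threat of the leader have exactly one leaf in common. Among the leaves reachable under his strategy, one is at least as bad for him as his maximin value. The leader does not know which one, so she divides her probability among them, and sells the right to avoid each at a random price. Conversely, each leaf gives a one-parameter family of followers against whom any policy is a pricing mechanism. The two bounds match.

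Third, with a prior, the leader must find threats that deter many types at once. We encode graph coloring in this task, so that such threats exist when the graph is far from $3$-colorable and do not exist when it is $3$-colorable.

\subsection*{Other Related Work}

\citet{gan2019a} introduced policies and studied their complexity when both the true and the reported payoffs come from a finite list. \citet{gan2019b} optimize a worst-case ratio over finitely many types in security games, and give a heuristic for unknown payoff spaces. \citet{haghtalab2022} learn against a follower who is less patient than the leader. Against a patient follower, the full-information value is in general out of reach \citep{amin2013,anan2024}.

Menus, and their link with approachability, are due to \citet{acs2024}, who use them to describe learning algorithms in repeated bimatrix games. \citet{acs2025} compute near-optimal menus against a prior when the game or the support has constant size. They prove that deciding whether a given set is a menu is NP-hard. For the maximin objective over finitely many types, they avoid this obstacle by letting the opponent do part of the computation, and they ask whether this is possible for expected utility.

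Our threshold distributions generalize those of pricing without a prior, where the minimax regret is $1/e$ \citep{bs2008} and the best ratio is $1+\ln H$ \citep{eren2010}. Our lower bound uses a discrete form of the payment identity of \citet{myerson1981}. \citet{guo2023} study minimax regret without transfers in a model of project choice. Our hardness proofs use the covering idea of \citet{feige1998}, the extractors of \citet{zuckerman2007}, and a pruning argument like those for membership-comparable sets \citep{sivakumar1999}.

\subsection*{Paper Organization}

Section~\ref{sec:prelim} gives the model. Section~\ref{sec:tree} solves the problem on game trees, Section~\ref{sec:general} treats general games, and Section~\ref{sec:prior} treats a leader with a prior. Section~\ref{sec:concl} concludes. The appendix contains the remaining proofs.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Game]
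A \emph{game} is a finite two-player extensive-form game with perfect recall and leaf set $Z$. The leader's payoff $u:Z\to[0,1]$ is public, and $\max u=1$. The follower's payoff $\theta\in\mathbb R^Z$, his \emph{type}, is private. A \emph{game tree} is a game with perfect information and no chance moves.
\end{definition}

Game trees are the model of \citet{chen2022}. A bimatrix game is a game whose leaves are the cells of the matrix.

A behavioral strategy $\delta$ of the leader and a mixed strategy $y$ of the follower give a distribution $p(\delta,y)\in\Delta(Z)$. We write $\pi$ for a pure strategy of the follower, and $\pi_L$ for one of the leader. The convex hull of all $p(\delta,\pi)$ is the polytope $Q$ of \emph{lotteries}. Without chance moves, $Q=\Delta(Z)$. We extend functions on $Z$ linearly to lotteries. The follower's maximin value is
\[
M_F(\theta)=\max_y\min_\delta\theta(p(\delta,y))=\min_\delta\max_\pi\theta(p(\delta,\pi)).
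\]

\paragraph{Policies}
A follower who reports $\tilde\theta$ goes on to play as that type would. The lotteries that the leader can then bring about form the compact convex set
\[
Q(\tilde\theta)=\conv\{p(\delta,\pi):\pi\text{ is a best response to }\delta\text{ under }\tilde\theta\}.
\]
The next definition is the mixed policy of \citet{gan2019a}, with all of $\mathbb R^Z$ as the set of reports.

\begin{definition}[Policy and Menu]
A \emph{policy} $\Phi$ assigns a lottery $\Phi(\tilde\theta)\in Q(\tilde\theta)$ to every report $\tilde\theta$. Its range must be compact, so that optimal reports exist. Its \emph{menu} $K$ is the convex hull of its range. The follower reports optimally and breaks ties in the leader's favor, so against type $\theta$ she earns
\[
U(K,\theta)=\max\{u(q):q\in\textstyle\argmax_{q'\in K}\theta(q')\}.
\]
\end{definition}

Passing to the convex hull does not change this quantity. We use the same notation for any compact set $K\subseteq Q$. A constant report has $Q(\tilde\theta)=Q$. Such reports can therefore serve as messages by which the follower requests a lottery and agrees to play his part in it.

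\paragraph{Benchmarks and guarantees}
The leader's SSE value is $S(\theta)=\max_{q\in Q(\theta)}u(q)$. Her \emph{informed value} is
\[
V(\theta)=\max\{u(q):q\in Q,\ \theta(q)\ge M_F(\theta)\}.
\]
Every lottery in $Q(\theta)$ gives type $\theta$ at least $M_F(\theta)$, so $S(\theta)\le V(\theta)$.

\begin{definition}[Guarantee and Regret]
A \emph{guarantee} is a nondecreasing, right-continuous function $g:[0,1]\to\mathbb R$ with $g(t)\le t$. A policy with menu $K$ \emph{achieves} $g$ if $U(K,\theta)\ge g(V(\theta))$ for all $\theta\in\mathbb R^Z$. It achieves $g$ \emph{relative to the SSE} if this holds with $S$ in place of $V$. Its \emph{regret} is $\sup_\theta\,[V(\theta)-U(K,\theta)]$.
\end{definition}

\paragraph{Random offers}
Suppose that the leader draws a compact set $O\subseteq Q$ at random, and the follower then picks from $\conv O$. The expected outcomes that he can obtain form a compact convex set $K$, the integral of $\conv O$ \citep{aumann1965}. He optimizes separately for each draw, so $U(K,\theta)=\mathbb E\,U(O,\theta)$.

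\section{Optimally Counteracting on Game Trees}\label{sec:tree}

We first determine which sets are menus. We then characterize all achievable guarantees on a game tree, and derive the minimax regret and the algorithms from this characterization.

\subsection{Relating the Maximin Value with Policies}

The following lemma holds in every game.

\begin{lemma}\label{lem:menu}
For a nonempty compact convex set $K\subseteq Q$, the following are equivalent:
\begin{enumerate}
\item[(i)] $K$ is the menu of a policy;
\item[(ii)] $\max_{q\in K}\theta(q)\ge M_F(\theta)$ for every $\theta$;
\item[(iii)] for every mixed strategy $y$ there is a $\delta$ with $p(\delta,y)\in K$.
\end{enumerate}
On a game tree, it suffices to require (iii) for pure strategies.
\end{lemma}

\begin{proof}
(i) implies (ii), because $\Phi(\theta)\in K\cap Q(\theta)$.

Assume (ii). If $K$ missed some $Q(\tilde\theta)$, separation would give a $\theta$ with $\max_K\theta<\min_{Q(\tilde\theta)}\theta$. Pair a minimax strategy against $\theta$ with a best response under $\tilde\theta$. This shows that the right side is at most $M_F(\theta)$, contradicting (ii). So we can map the constant reports onto $K$, and every other report $\tilde\theta$ into $K\cap Q(\tilde\theta)$. This gives (i).

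Likewise, if $K$ missed the compact convex set $\{p(\delta,y)\}_\delta$, some $\theta$ would satisfy $\max_K\theta<\min_\delta\theta(p(\delta,y))\le M_F(\theta)$. So (ii) implies (iii). Finally, (iii) for a maximin strategy $y$ of type $\theta$ gives (ii). On a game tree, backward induction gives a pure maximin strategy.
\end{proof}

The lemma explains the name of $V$. By (ii), every menu has $U(K,\theta)\le V(\theta)$. If $q^*$ attains $V(\theta)$, then $\{q\in Q:\theta(q)\le\theta(q^*)\}$ satisfies (iii), with $\delta$ a minimax strategy against $\theta$, and this menu earns $V(\theta)$.

\begin{remark}[Repeated play]\label{rem:repeated}
The same menus arise when the follower is not bound by any report. Let the game be repeated, with the leader committed to a learning algorithm. The closed convex hull of the expected average outcomes available to the follower satisfies (ii), since he can play a maximin strategy in each round. Hence our impossibility results apply to all learning algorithms. Conversely, in a bimatrix game every set satisfying (iii) is the limit menu of a learning algorithm \citep{acs2024}. The same holds on a game tree. The follower announces $q\in K$, and the players follow pure profiles whose average outcome tends to $q$. After a deviation, the leader switches to Blackwell's strategy for approaching $K$, which exists by (ii).
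\end{remark}

\subsection{Random Ultimatums Yield all Achievable Guarantees}

Fix a game tree in which the leader has at least one node with two or more children. Let $R(\pi)$ be the set of leaves reachable when the follower plays $\pi$, and define $R(\pi_L)$ likewise. Then
\[
|R(\pi)\cap R(\pi_L)|=1,\qquad
M_F(\theta)=\max_\pi\min_{z\in R(\pi)}\theta(z)=\min_{\pi_L}\max_{z\in R(\pi_L)}\theta(z).
\]
Against $\pi$, the leader can produce any distribution on $R(\pi)$. By Lemma~\ref{lem:menu}, a compact convex set of lotteries is a menu if and only if it meets $\Delta(R(\pi))$ for every $\pi$.

Call a leaf \emph{forced} if it lies in every $R(\pi_L)$. By the intersection property, $R(\pi)$ either consists of one forced leaf, or consists of two or more leaves that are not forced. Let
\[
\ell=\min\{u(z):z\text{ is not forced}\}.
\]

\begin{definition}[Ultimatum Policy]
For $u(z)\le t\le1$, the \emph{ultimatum} $O(z,t)$ consists of the default leaf $z$, all lotteries $q$ with $u(q)\ge t$, and all forced leaves $z'$ with $u(z')\ge u(z)$.

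An \emph{ultimatum policy} specifies, for each $\pi$, a probability measure $\mu^\pi$ on pairs $(z,t)$ with $z\in R(\pi)$. The follower names $\pi$, the leader draws $(z,t)$ from $\mu^\pi$, and the follower picks from $O(z,t)$.
\end{definition}

Let $K^\pi$ be the set of lotteries available after naming $\pi$. It contains the distribution of the default leaf, which lies in $\Delta(R(\pi))$. So $K=\conv\bigcup_\pi K^\pi$ is indeed a menu, and $U(K,\theta)\ge\min_\pi U(K^\pi,\theta)$.

\begin{theorem}\label{thm:main}
For every game tree and every guarantee $g$, the following are equivalent.
\begin{enumerate}
\item Some policy achieves $g$.
\item For every $\pi$ there is a $p\in\Delta(R(\pi))$ such that the function
$G(t)=(g(t)-u(p))^+\,\one[t\ge\ell]$ satisfies
\begin{equation}\label{eq:main}
G(u(z))=0\quad\text{and}\quad\int_{(u(z),1]}\frac{dG(t)}{t-u(z)}\le p(z)\qquad\text{for all }z\in R(\pi).
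\end{equation}
\item Some ultimatum policy achieves $g$.
\end{enumerate}
\end{theorem}

Here $p$ is the outcome for a follower who insists on $\pi$, and $G$ is the extra utility that the leader wants to collect. Moving a unit of probability from $z$ to a lottery worth $t$ gains her $t-u(z)$. Condition~\eqref{eq:main} says that each leaf by itself must carry enough probability to pay for all of $G$. We first bound what a random ultimatum earns.

\begin{lemma}\label{lem:ult}
Let $p$ be the distribution of the default leaf under $\mu^\pi$, and let $v=V(\theta)$. Then
\[
U(K^\pi,\theta)\ge u(p)+\min_{z\in R(\pi)}\int_{t\le v}(t-u(z))\,\mu^\pi(z,dt).
\]
If $v<\ell$, then also $U(K^\pi,\theta)\ge v$.
\end{lemma}

\begin{proof}
Every element of $O(z,t)$ is worth at least $u(z)$ to the leader. Some $z_\theta\in R(\pi)$ has $\theta(z_\theta)\le M_F(\theta)$, and every forced leaf satisfies the same inequality. Let $q^*$ attain $V(\theta)$. If $t\le v$, then $u(q^*)\ge t$ and $\theta(q^*)\ge M_F(\theta)$. So the maximum of $\theta$ over $O(z_\theta,t)$ is attained at a lottery worth at least $t$, and $U(O(z_\theta,t),\theta)\ge t$. Taking expectations gives the first claim.

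Now let $v<\ell$. A leaf $z'$ that is not forced has $\theta(z')<M_F(\theta)$, since otherwise $v\ge u(z')\ge\ell$. Thus no leaf gives the follower more than $M_F(\theta)$, and $q^*$ is supported on forced leaves that maximize $\theta$ over $Z$. One of them, $z^*$, has $u(z^*)\ge v$. In any ultimatum $O(z,t)$, either $z^*$ is available or $u(z)>v$. In both cases the leader earns at least $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (3) implies (1).

\textbf{The sufficiency: (2) implies (3).} For each $z\in R(\pi)$, put the measure $dG(t)/(t-u(z))$ on the pairs $(z,t)$ with $t\in(u(z),1]$. Put the rest of the mass $p(z)$ on $(z,1)$. By~\eqref{eq:main}, this defines a probability measure $\mu^\pi$. Let $v=V(\theta)$. If $v\ge\ell$, Lemma~\ref{lem:ult} gives $U(K^\pi,\theta)\ge u(p)+G(v)\ge g(v)$. If $v<\ell$, it gives $U(K^\pi,\theta)\ge v\ge g(v)$.

\textbf{The necessity: (1) implies (2).} Let the menu $K$ achieve $g$. Fix $\pi$, and take $p\in K\cap\Delta(R(\pi))$. Given $z\in R(\pi)$, choose $\pi_L$ with $z\in R(\pi_L)$. If $z$ is forced, choose $\pi_L$ so that $R(\pi_L)$ misses a leaf of payoff $\ell$. For $t\in[u(z),1]$, consider the type $\theta_t=-c_t$, where
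\[
c_t(z')=\begin{cases}
t,& z'=z;\\
1,& z'\in R(\pi_L)\setminus\{z\};\\
u(z'),& z'\notin R(\pi_L).
\end{cases}
\]
The strategy $\pi_L$ shows that $M_F(\theta_t)\le-t$. Write $c=c_{u(z)}$. Then $c\ge u$, and
\[
c_t(q)=c(q)+(t-u(z))\,q(z)\qquad\text{for every lottery }q.
\]
Also $c(p)=u(p)$, because $R(\pi)\cap R(\pi_L)=\{z\}$. Let $q_t$ be the choice of type $\theta_t$ from $K$.

\emph{Step 1: $G(u(z))=0$.} For $t=u(z)$, the leaf $z$ shows that $V(\theta_t)\ge t$. Therefore
\[
g(u(z))\le u(q_t)\le c(q_t)\le c(p)=u(p).
\]
This argument applies to every leaf of $R(\pi)$.

\emph{Step 2: if $G(t)>0$, then $V(\theta_t)\ge t$.} We have $t\ge\ell$. By Step 1 and monotonicity, $t$ exceeds the payoff of every leaf of $R(\pi)$. Hence some leaf $z'\notin R(\pi_L)$ has $u(z')\le t$. Indeed, if $z$ is forced, take the missed leaf of payoff $\ell$; otherwise take another leaf of $R(\pi)$. Let $z''$ be a leaf with $u(z'')=1$. It differs from $z$, so $c_t=u$ on $\{z',z''\}$. Some mixture $q$ of these two leaves has $u(q)=t$ and $\theta_t(q)=-t\ge M_F(\theta_t)$.

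\emph{Step 3: the integral.} Take $t_1<\dots<t_n\le1$ with $G(t_1)>0$. Put $q^0=p$, $q^i=q_{t_i}$, $a_i=t_i-u(z)$ and $P_i=c(q^i)-u(p)$. Then $P_0=0$. For $i\ge1$, Step 2 gives $P_i\ge u(q^i)-u(p)\ge G(t_i)$. Type $\theta_{t_i}$ weakly prefers $q^i$ to $q^{i-1}$, so
\[
\frac{P_i-P_{i-1}}{a_i}\le q^{i-1}(z)-q^i(z).
\]
We sum over $i$, with the conventions $1/a_{n+1}=0$ and $G(t_0)=0$:
\[
p(z)\ge\sum_{i=1}^nP_i\Big(\frac1{a_i}-\frac1{a_{i+1}}\Big)
\ge\sum_{i=1}^nG(t_i)\Big(\frac1{a_i}-\frac1{a_{i+1}}\Big)
=\sum_{i=1}^n\frac{G(t_i)-G(t_{i-1})}{t_i-u(z)}.
\]
Apply this to the dyadic partitions of $[u(z),1]$. Points where $G$ vanishes contribute nothing to the last sum and can be dropped. By monotone convergence, these sums tend to the integral in~\eqref{eq:main}.
\end{proof}

On some trees the choice of benchmark makes no difference. Say that a tree has a \emph{settlement option} if the follower moves at the root, and one child of the root is a leader node with exactly two children, which are leaves of payoffs $0$ and $1$.

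\begin{corollary}\label{cor:sse}
On a tree with a settlement option, a guarantee is achievable relative to the SSE if and only if condition (2) of Theorem~\ref{thm:main} holds.
\end{corollary}

\begin{proof}
Sufficiency follows from $S\le V$. For necessity, if $\pi$ settles, let $p$ be the settlement leaf of payoff $1$; then $G=0$. Otherwise repeat the proof above, with $\pi_L$ choosing that leaf at the settlement node. Then $c_t=u$ on both settlement leaves. Let the leader choose the leaf of payoff $1$ with probability $t$ there, and play $\pi_L$ elsewhere. Settling costs type $\theta_t$ exactly $t$, and every other response costs at least $t$. So $S(\theta_t)\ge t$ for all $t\in[u(z),1]$, which is all that Steps 1 and 3 need.
\end{proof}

\subsection{Minimax Regret and Algorithm for Optimally Counteracting}\label{sec:alg}

For a leaf $z$, let $f_z(s)=u(z)+(1-u(z))e^{-s}$. For $R=R(\pi)$, define
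\begin{equation}\label{eq:rho}
\rho(R)=\min_{p\in\Delta(R)}\Big[\max_{z\in R}f_z(p(z))-u(p)\Big].
\end{equation}
There is one exception. If $R=\{z\}$ and $\ell-u(z)>(1-u(z))/e$, put
$\rho(R)=(\ell-u(z))\ln\frac{1-u(z)}{\ell-u(z)}$ instead.

\begin{theorem}\label{thm:regret}
On every game tree, the least regret of a policy is $r^*=\max_\pi\rho(R(\pi))$, and an ultimatum policy attains it.
\end{theorem}

\begin{proof}
A policy has regret at most $r\ge0$ exactly when it achieves $g(t)=t-r$. We show that some $p$ satisfies~\eqref{eq:main} for $\pi$ if and only if $r\ge\rho(R(\pi))$. Put $\tau=u(p)+r$.

Suppose $|R(\pi)|\ge2$. Each $z\in R(\pi)$ has $u(z)\ge\ell$, so $G(u(z))=0$ means $\tau\ge u(z)$, and then $G(t)=(t-\tau)^+$. The integral equals $\ln\frac{1-u(z)}{\tau-u(z)}$ if $\tau<1$, and $0$ otherwise. In both cases, \eqref{eq:main} is equivalent to $\tau\ge f_z(p(z))$ for all $z\in R(\pi)$. This gives~\eqref{eq:rho}.

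Suppose $R(\pi)=\{z\}$. Put $A=1-u(z)$ and $B=\ell-u(z)$. For $r\ge B$, the same computation gives the condition $r\ge A/e$. For $r<B$, the function $G$ jumps by $B-r$ at $\ell$. The condition becomes $(B-r)/B+\ln(A/B)\le1$, that is, $r\ge B\ln(A/B)$. So the least feasible $r$ is $A/e$ if $B\le A/e$, and $B\ln(A/B)$ otherwise.
\end{proof}

In the example of the introduction, going left has $\rho=0$. For going right, in the original units, the optimal $\tau$ solves $\ln\frac{6}{\tau-2}+\ln\frac{7}{\tau-1}=1$. This gives $\tau\approx5.46$, $u(p)\approx1.55$ and $r^*\approx3.91$.

The follower may have exponentially many pure strategies, but the leader only has to process the one that he names. Computing $r^*$ requires a recursion over the tree.

\begin{theorem}\label{thm:alg}
Let a game tree with rational payoffs and $\epsilon>0$ be given.
\begin{enumerate}
\item There is an ultimatum policy with regret at most $r^*+\epsilon$ in which $\mu^\pi$ is computed from $\pi$ in time polynomial in the input size and $\log(1/\epsilon)$.
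\item The number $r^*$ can be computed within $\epsilon$ in time polynomial in the input size and $1/\epsilon$.
\end{enumerate}
\end{theorem}

A follower who only reports some $\tilde\theta$, and requests nothing, is also easy to handle. The leader computes his maximin strategy $\pi$ by backward induction, and draws a default leaf $z\in R(\pi)$. The maximin value of $\tilde\theta$ does not decrease along the path to $z$. So if she follows this path and plays minimax off it, following the path is a best response under $\tilde\theta$; compare \citet[Proposition~3.4]{chen2022}.

\section{Counteracting in General Extensive-form Games}\label{sec:general}

We now allow chance moves and imperfect information, and find the exact worst case.

\begin{definition}[Width]
For a sequence $\sigma$ of the leader's actions, let $\mathcal I(\sigma)$ be the set of her information sets at which her own past actions are $\sigma$. Put $w(\sigma)=1$ if $\mathcal I(\sigma)$ is empty, and otherwise
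\[
w(\sigma)=\max_{I\in\mathcal I(\sigma)}\ \sum_{a\text{ available at }I}w(\sigma a).
\]
The \emph{width} of the game is $w=w(\emptyset)$.
\end{definition}

In a bimatrix game, $w$ is the number of the leader's actions. On a game tree, $w=\max_\pi|R(\pi)|$. For $w\ge2$, let $T_w$ be the tree in which the follower chooses between a settlement option and a leader node with $w$ leaves of payoff $0$. It has width $w$.

\begin{theorem}\label{thm:width}
Let $w\ge2$, and let $g$ be a guarantee with $g(0)=0$. If
\begin{equation}\label{eq:width}
\int_{(0,1]}\frac{dg(t)}{t}\le\frac1w,
\end{equation}
then $g$ is achievable in every game of width $w$. If~\eqref{eq:width} fails, then $g$ is not achievable on $T_w$, even relative to the SSE.
\end{theorem}

The proof uses one strategy that contains every possible threat with weight $1/w$. Similar balanced strategies are used for exploration by \citet{farina2020}.

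\begin{lemma}\label{lem:center}
The leader has a strategy $\delta^0$, computable in polynomial time, such that for all $\theta$ and $\pi$,
\[
\theta(p(\delta^0,\pi))\le\frac1wM_F(\theta)+\Big(1-\frac1w\Big)\max_{q\in Q}\theta(q).
\]
\end{lemma}

\begin{proof}
If $w=1$, the leader has only one strategy, and the claim is clear. Otherwise, at each $I\in\mathcal I(\sigma)$, let $\delta^0$ choose $a$ with probability proportional to $w(\sigma a)$. By induction, its realization plan \citep{vonstengel1996} satisfies $x^0(\sigma)\ge w(\sigma)/w\ge1/w$. Let $x$ be the realization plan of a minimax strategy against $\theta$. Then $x'=(x^0-x/w)/(1-1/w)$ is nonnegative and satisfies the equations that define realization plans. Thus $x^0=\frac1wx+(1-\frac1w)x'$ is a mixture of two strategies, and the claim follows by linearity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
\textbf{The sufficiency.} For $t\in(0,1]$, let
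\[
O_t=\{p(\delta^0,\pi)\}_\pi\ \cup\ \Big\{\tfrac1wq+\big(1-\tfrac1w\big)q':\ q,q'\in Q,\ u(q)\ge t\Big\}.
\]
Suppose $t\le V(\theta)$. Take $q$ attaining $V(\theta)$, and $q'$ maximizing $\theta$. By Lemma~\ref{lem:center}, the resulting element of the second set is at least as good for the follower as every element of the first. Hence $U(O_t,\theta)\ge t/w$. For all other $t$, we have $U(O_t,\theta)\ge0$.

Draw $t$ from the measure $w\,dg(t)/t$, with any remaining mass on $t=1$, and offer $O_t$. The resulting set $K$ contains every $p(\delta^0,y)$, so it is a menu. Moreover,
\[
U(K,\theta)\ge\int_{(0,V(\theta)]}\frac tw\cdot\frac{w\,dg(t)}{t}=g(V(\theta)).
\]

\textbf{The necessity.} Apply Corollary~\ref{cor:sse} to $T_w$ and the strategy $\pi$ that does not settle. Here $\ell=u(p)=0$, so $G=g$. One of the $w$ leaves of $R(\pi)$ has $p(z)\le1/w$, and~\eqref{eq:main} gives~\eqref{eq:width}.
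\end{proof}

\begin{corollary}\label{cor:price}
Every game of width $w\ge2$ has a policy with regret at most $e^{-1/w}$. For each $H\ge1$, it has a policy that earns at least $V(\theta)/(w(1+\ln H))$ whenever $V(\theta)\ge1/H$. Neither bound can be improved on $T_w$, even with $S$ in place of $V$.
\end{corollary}

\begin{proof}
Since $u\ge0$, regret $r$ corresponds to the guarantee $(t-r)^+$, and ratio $c$ corresponds to $t\,\one[t\ge1/H]/c$. The integrals in~\eqref{eq:width} are $\ln(1/r)$ and $(1+\ln H)/c$.
\end{proof}

Relative to the SSE, these bounds need no special treatment of constant reports. The leader announces $t$ before the report. If the reported game has SSE value below $t$, she plays $\delta^0$. Otherwise she plays that SSE with probability $1/w$, and the report's favorite profile with the remaining probability. Every report of the second kind earns her at least $t/w$. By Lemma~\ref{lem:center}, a follower with $S(\theta)\ge t$ weakly prefers the truth to every report of the first kind.

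\section{Counteracting with a Prior}\label{sec:prior}

Suppose that the follower has type $\theta_k$ with known probability $\alpha_k$, for $k$ in a finite set. He may still report anything. Let $\OPT$ be the supremum of $\sum_k\alpha_kU(K,\theta_k)$ over all menus $K$. The width again determines what the leader can do, now for computational reasons.

\subsection{Approximation within the Width}

\begin{theorem}\label{thm:lp}
In games without chance moves, a policy with expected utility at least $\OPT/w$ can be computed in polynomial time.
\end{theorem}

\begin{proof}
Maximize $\sum_k\alpha_ku(q_k)$ over $q_k\in\Delta(Z)$, subject to
\[
\theta_k(q_k)\ge\theta_k(q_j)\quad\text{and}\quad\theta_k(q_k)\ge\max_\pi\theta_k(p(\delta^0,\pi))\qquad\text{for all }j,k.
\]
The last maximum is a best-response value, so this linear program can be written down in polynomial time. Assign the lotteries $q_k$ to distinct constant reports, and answer all other reports with $\delta^0$. This policy earns at least the value of the program.

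Given any menu, let $q_k^*$ be the choice of type $k$ from it, and let $z_k$ be his favorite leaf. Put $q_k=\frac1wq_k^*+(1-\frac1w)z_k$. The first constraint holds for each of the two terms. The second follows from $\theta_k(q_k^*)\ge M_F(\theta_k)$ and Lemma~\ref{lem:center}. Since $u(q_k)\ge u(q_k^*)/w$, the program has value at least $\OPT/w$.
\end{proof}

\subsection{Hardness of Doing Better}\label{sec:hard}

\begin{theorem}\label{thm:hard}
For every $\epsilon>0$, approximating $\OPT$ within a factor $w^{1-\epsilon}$ is NP-hard, both on game trees and on bimatrix games.
\end{theorem}

This leaves open a policy that is easy to run although its value is hard to compute, because the follower's search for a report does the hard work. The maximin algorithm of \citet{acs2025} is of this kind. The next theorem rules it out for expected utility. As in their paper, a learning algorithm maps the history of play to a mixed action.

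\begin{theorem}\label{thm:run}
Unless $\mathrm{NP}=\mathrm{RP}$, the following hold.
\begin{enumerate}
\item Fix $\epsilon>0$. Neither on game trees nor on bimatrix games is there a family of policies with expected utility at least $\OPT/w^{1/2-\epsilon}$ for which $\Phi(\tilde\theta)$ is computable in polynomial time from the instance and $\tilde\theta$.
\item No learning algorithm for repeated bimatrix games with payoffs in $[-1,1]$ earns $\OPT-\eta$ per round with horizon and running time polynomial in the input size and $1/\eta$. This holds even if the follower picks the leader's favorite among his $\eta$-optimal responses.
\end{enumerate}
\end{theorem}

\section{Conclusion and Future Works}\label{sec:concl}

On a game tree, the leader's best defense against an unknown manipulating follower is a random ultimatum. In general games, the width gives the exact worst case of her loss. On trees and bimatrix games, it also gives the approximability of her optimal utility under a prior.

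Some questions remain. Our tree-by-tree optimality is relative to the informed value. Relative to the SSE, we prove it only for trees with a settlement option. With chance or imperfect information, we determine the worst case but not the optimum of each game. For policies that only have to be run efficiently, there is a gap between the factors $w^{1/2-\epsilon}$ and $w$.

\appendix

\section{Omitted Proofs from Section~\ref{sec:alg}}

\subsection{Proof of Theorem~\ref{thm:alg}}

(1) If $|R(\pi)|=1$, then $\rho$ and $\mu^\pi$ are explicit. Otherwise, the objective in~\eqref{eq:rho} is convex and Lipschitz on the simplex, and can be evaluated to any precision in polynomial time. The ellipsoid method finds a rational $\epsilon/2$-minimizer $p$. Round $\max_zf_z(p(z))$ up by at most $\epsilon/2$ to a rational $\tau\le1$. For each $z\in R(\pi)$, give $(z,t)$ density $1/(t-u(z))$ on $(\tau,1]$, and put the rest of $p(z)$ on $(z,1)$. By the proofs of Theorems~\ref{thm:main} and~\ref{thm:regret}, $K^\pi$ has regret at most $\tau-u(p)\le\rho(R(\pi))+\epsilon$.

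(2) We evaluate $\rho$ directly on the forced leaves. Let $|R|\ge2$, and write the maximum in~\eqref{eq:rho} as a maximum over $x\in\Delta(R)$. The objective is convex in $p$ and linear in $x$, so we may exchange the minimum and the maximum. We then dualize the constraint $\sum_zp(z)=1$ with a multiplier $h$, keeping $p(z)\in[0,1]$. This gives
\[
\rho(R)=\max_{h}\max_{x\in\Delta(R)}\Big[\sum_{z\in R}\varphi_h(z,x_z)-h\Big],\qquad
\varphi_h(z,\xi)=\min_{s\in[0,1]}\big[\xi f_z(s)+(h-u(z))s\big].
\]
The derivative of $\xi f_z(s)-u(z)s$ in $s$ lies in $[-1,0]$. So the dual objective is nondecreasing for $h\le0$ and decreasing for $h\ge1$, and we may take $h\in[0,1]$.

The function $\varphi_h(z,\xi)$ is $1$-Lipschitz in $h$ and in $\xi$. Restricting $h$ and all $x_z$ to multiples of $1/n$ therefore loses at most $(2|Z|+1)/n$. For each $h$ on this grid, we compute a table $F_h(v,\xi)$ over nodes $v$ and grid points $\xi$:
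\[
F_h(v,\xi)=\begin{cases}
-\infty,& v\text{ is a forced leaf};\\
\varphi_h(v,\xi),& v\text{ is any other leaf};\\
\max_jF_h(v_j,\xi),& v\text{ is a follower node with children }v_j;\\
\max_{\sum_j\xi_j=\xi}\sum_jF_h(v_j,\xi_j),& v\text{ is a leader node with children }v_j.
\end{cases}
\]
The last maximum is over nonnegative grid points, and is computed one child at a time. By induction, $F_h(\mathit{root},1)$ is the maximum of $\sum_{z\in R(\pi)}\varphi_h(z,x_z)$ over all $\pi$ with $|R(\pi)|\ge2$ and all grid points $x\in\Delta(R(\pi))$. Take $n=\lceil(4|Z|+2)/\epsilon\rceil$, and evaluate each $\varphi_h$ within $\epsilon/(2|Z|)$. The largest of the numbers $F_h(\mathit{root},1)-h$ and the values of the forced leaves is within $\epsilon$ of $r^*$. \qed

\section{Omitted Proofs from Section~\ref{sec:hard}}

\subsection{The Construction}

We use two published results.
\begin{itemize}
\item \citet{petrank1994}: there are a constant $\gamma>0$ and a polynomial-time reduction that maps satisfiable formulas to $3$-colorable graphs, and unsatisfiable formulas to \emph{far} graphs. A graph is far if every $3$-coloring leaves more than a $\gamma$ fraction of its edges monochromatic.
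\item \citet{zuckerman2007}: for all constants $\beta,\zeta\in(0,1)$, there are efficient strong extractors $\mathrm{Ext}:\{0,1\}^n\times[D]\to\{0,1\}^m$ for min-entropy $\beta n$ and error $\zeta$, with $m\ge\beta n/2$ and $D=O(n)$. In particular, let $a$ be uniform on a set of at least $2^{\beta n}$ strings. Then the statistical distance of $\mathrm{Ext}(a,i)$ from uniform, averaged over $i\in[D]$, is at most $\zeta$.
\end{itemize}

Fix $\beta\in(0,1/2)$ and $\zeta=\gamma/10$. Given a graph $\Gamma=(X,E)$, take $n$ such that $2^m\ge|E|$ and $N:=2^n\ge D|X|$. Some $N$ polynomial in the size of $\Gamma$ suffices. Identify $\{0,1\}^n$ with $[N]$, and let $e_i(a)$ be the edge numbered $\mathrm{Ext}(a,i)\bmod|E|$.

A \emph{label} $k$ consists of an \emph{index} $a(k)\in[N]$ and, for each $i\in[D]$, an assignment of two distinct colors to the ends of $e_i(a(k))$. We view it as a partial $3$-coloring of $[D]\times X$. The set $\Lambda$ of labels has size $N6^D$, which is polynomial in $N$. Two labels \emph{conflict} if they color some pair $(i,v)$ differently.

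\begin{lemma}\label{lem:labels}
\begin{enumerate}
\item If $\Gamma$ is $3$-colorable, there is a random conflict-free set $C\subseteq\Lambda$ that has one label of each index and contains each label with probability $6^{-D}$.
\item If $\Gamma$ is far, and $C_1,C_2\subseteq\Lambda$ each use at least $N^\beta$ indices, then some label of $C_1$ conflicts with some label of $C_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Color each $\{i\}\times X$ by an independent uniform permutation of the colors of one proper coloring. Let $C$ be the set of labels that agree with the result.

(2) Consider the indices used by $C_1$. By Markov's inequality, the statistical distance is at most $\gamma/4$ for more than half of the $i$. Each edge receives at least a $1/(2|E|)$ fraction of $\{0,1\}^m$. So for such $i$, the edges $e_i(a(k))$ with $k\in C_1$ cover all but a $\gamma/2$ fraction of $E$. The same holds for $C_2$. Hence for some $i$, at least a $1-\gamma$ fraction of the edges is covered by both sets.

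Suppose that there is no conflict between $C_1$ and $C_2$. If both sets color $(i,v)$, then all their labels that color it agree, and we give $v$ that color. Every edge covered by both sets is then properly colored. This contradicts that $\Gamma$ is far.
\end{proof}

The \emph{gadget} of $\Gamma$ is a game with a cost function $c_k\ge0$ for each label $k$. It has two versions.
\begin{itemize}
\item \emph{Bimatrix.} The leader picks $a\in[N]$ and the follower picks $k'\in\Lambda$. The cost is
\[
c_k(a,k')=\one[a=a(k)]+\one[a=a(k')]+4|\Lambda|^2\,\one[k\text{ and }k'\text{ conflict}].
\]
\item \emph{Tree.} The leader picks either some $a\in[N]$ or some $(i,v)\in[D]\times X$. In the first case the game ends with cost $\one[a=a(k)]$. In the second case the follower names a color. The cost is $2|\Lambda|$ if $k$ gives $(i,v)$ a different color, and $0$ otherwise.
\end{itemize}
In both versions, each $c_k$ vanishes at some leaf. Put $d=N^{-\beta}/2$.

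\begin{lemma}\label{lem:gadget}
In both versions, the following hold.
\begin{enumerate}
\item If $C$ is conflict-free and has one label of each index, there is a $y$ such that $\frac1N\sum_{k\in C}c_k(p(\delta,y))\le2/N$ for all $\delta$.
\item If $\Gamma$ is far, then for all $\lambda\in\Delta(\Lambda)$ and all $y$ there is a $\delta$ with $\sum_k\lambda_kc_k(p(\delta,y))\ge d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the bimatrix version, let $y$ be uniform on $C$. In the tree version, let $y$ answer with a coloring that extends all labels of $C$.

(2) Suppose not. Then each index has $\lambda$-mass below $d$. The labels with $\lambda_k\ge1/(2|\Lambda|)$ carry at least half of the mass, so they use at least $1/(2d)=N^\beta$ indices. Call this set of labels $C_1$.

In the bimatrix version, the same argument applies to $y$ and gives a set $C_2$. By Lemma~\ref{lem:labels}, some pair in $C_1\times C_2$ conflicts. That pair contributes at least $1$ to the expected cost. In the tree version, Lemma~\ref{lem:labels} gives two labels of $C_1$ that conflict at some $(i,v)$. If the leader picks $(i,v)$, every answer disagrees with one of them, and the expected cost is again at least $1$. Both cases contradict the assumption.
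\end{proof}

Now take $s\le N$ graphs $\Gamma_1,\dots,\Gamma_s$, with a common $n$ that is large enough for each. We build one instance from them. The follower may \emph{concede}, enter one of the $s$ gadgets, or enter a \emph{test}, in which the leader names a number in $[s]$. In the tree version he makes this choice at the root. In the bimatrix version, all parts share the rows $[N]$, conceding and the test are one column each, and row $a$ names $a$ if $a\le s$. The width is at most $2N$.

The leader earns $1$ if the follower concedes, and $0$ otherwise. The prior is uniform on the pairs $(b,k)$, where $b\in[s]$ and $k$ is a label of $\Gamma_b$. We call the types with first coordinate $b$ \emph{group $b$}. Type $(b,k)$ has payoff $-c_{b,k}$. Here $c_{b,k}$ equals $c_k$ in gadget $b$, equals $\one[\text{the leader names }b]$ in the test, and equals $1$ everywhere else.

\begin{lemma}\label{lem:instance}
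The following hold. Parts 2 and 3 hold even if the follower picks the leader's favorite among the lotteries within $1/N$ of his optimum.
\begin{enumerate}
\item If $\Gamma_b$ is far, then $\OPT\ge N^{-\beta}/(4s)$.
\item If $\Gamma_b$ is $3$-colorable, every menu earns at most $3/N$ on average against group $b$.
\item If a menu contains a lottery on the test that names $b$ with probability at most $1/s$, it earns at most $1/s+1/N$ against each type of group $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K=\{q:c_{b,k}(q)\ge d/2\text{ for all }k\}$. Fix $y$ and a distribution $\lambda$ over the labels of $\Gamma_b$. Apply Lemma~\ref{lem:gadget}(2) to $y$ conditioned on entering gadget $b$, or to an arbitrary strategy if $y$ never enters it. Mix the resulting strategy of the leader equally with one that names $b$ in the test. The $\lambda$-average cost is then at least $d/2$ in every part of the game that $y$ enters. By the minimax theorem, for each $y$ a single $\delta$ has $p(\delta,y)\in K$. So $K$ is a menu.

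Consider the lottery that concedes with probability $d/2$, and otherwise reaches a leaf where $c_{b,k}=0$. It lies in $K$ and is optimal there for type $(b,k)$. Thus $K$ earns at least $d/2$ against each type of group $b$, and this group has probability $1/s$.

(2) and (3) We have $u\le c_{b,k}$ at every leaf. So for every $q$ in a menu, that menu earns at most $c_{b,k}(q)+1/N$ against type $(b,k)$. This gives (3). For (2), draw $C$ as in Lemma~\ref{lem:labels}(1), and take $y$ from Lemma~\ref{lem:gadget}(1). By Lemma~\ref{lem:menu}, the menu contains some $p(\delta,y)$. So it earns at most $3/N$ on average over $C$. Taking the expectation over $C$ gives the average over the whole group.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

We may assume $\epsilon<1$. Take $s=1$ and $\beta=\epsilon/2$. By Lemma~\ref{lem:instance}, $\OPT\le3/N$ if $\Gamma_1$ is $3$-colorable, and $\OPT\ge N^{-\beta}/4$ if it is far. For large $N$, the ratio $N^{1-\beta}/12$ exceeds $(2N)^{1-\epsilon}\ge w^{1-\epsilon}$. \qed

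\subsection{Proof of Theorem~\ref{thm:run}}

We may assume $\epsilon<1/2$. Take $\beta=\epsilon/2$ for part (1), and $\beta=1/4$ for part (2). Let $n$ be even and large, and let $s=\sqrt N$.

\textbf{Excluding one case.} We claim that either kind of algorithm lets us compute, from $\Gamma_1,\dots,\Gamma_s$, an index $b$ for which the following is \emph{false}:
\begin{equation}\label{eq:bad}
\Gamma_b\text{ is far, and all the other graphs are $3$-colorable.}
\end{equation}

For (1), evaluate the policy on the report that is $1$ on the test and $0$ elsewhere. The result is a lottery on the test. Choose a $b$ that it names with probability at most $1/s$. If~\eqref{eq:bad} held, Lemma~\ref{lem:instance} would bound the expected utility of the policy by
\[
\frac1s\Big(\frac1s+\frac1N\Big)+\frac3N\le\frac5N,
\qquad\text{while}\qquad \OPT\ge\frac{N^{-1/2-\beta}}4.
\]
For large $N$, the ratio of these bounds exceeds $(2N)^{1/2-\epsilon}$, a contradiction.

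For (2), divide all costs by $B=4|\Lambda|^2+2$, and put $\eta=1/(BN)$. By Remark~\ref{rem:repeated}, the closed convex hull of the average outcomes available against the learning algorithm is a menu. Simulating the algorithm against a follower who always plays the test gives a lottery on the test in this menu. Choose $b$ as before. Under~\eqref{eq:bad} the same two bounds hold, and for large $N$ they differ by more than $\eta$. This proves the claim.

\textbf{Finding a unique satisfying assignment.} By \citet{vv1986}, $\mathrm{NP}=\mathrm{RP}$ follows if we can find, in randomized polynomial time, the satisfying assignment $x^*$ of any formula $\phi$ that has exactly one. For $j=1,2,\dots$, we maintain a list of distinct $j$-bit strings that contains the prefix $x^*_{\le j}$. To pass from $j$ to $j+1$, we extend each string in both ways.

While the list has at least $2s^2$ strings, we shorten it as follows. Draw a uniform affine map $\psi:\mathbb F_2^j\to\mathbb F_2^{n/2}$, and identify its codomain with $[s]$. By pairwise independence and Chebyshev's inequality, the list misses any given value with probability at most $1/(2s)$. So $\psi$ maps the list onto $[s]$ with probability at least $1/2$. We redraw until it does. For each $b\in[s]$, let $\Gamma_b$ be the graph that Petrank's reduction produces from
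\[
\phi(x)\ \wedge\ \big(\psi(x_{\le j})\ne b\big).
\]
These graphs have size polynomial in $|\phi|$ and $n$. Hence some $N$ polynomial in $|\phi|$ is large enough for all of them. Statement~\eqref{eq:bad} is true for $b=\psi(x^*_{\le j})$. The index $b$ given by the claim is therefore a different one, and we delete all strings that $\psi$ maps to it. This removes at least one string and keeps $x^*_{\le j}$.

The list never has more than $4s^2$ strings, so the procedure takes expected polynomial time. At the end, we check each string on the list against $\phi$. \qed

\end{document}
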